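# Large Volume Limits and Fundamental Groups of Fourier–Mukai Partners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pairs of Calabi-Yau manifolds which are large volume limits of one connected component of the space of stability conditions. Whatever part of an étale covering of one manifold is lost on the other reappears there as a covering map branched in codimension at least two. It follows that finiteness of the fundamental group, flatness and holonomy $SU(n)$ are shared by the two manifolds. If one is simply connected, the fundamental group of the other is abelian, and its character group acts on the first. We also show, without any assumption on stability conditions, that Hochschild cohomology with its action on the rational Mukai lattice does not determine $h^{3,0}$.

## 1. Introduction

Mirror symmetry produces Fourier–Mukai partners from the different large complex structure limits of one family. A remarkable instance is due to Hosono and Takagi [HT1], [HT2], [HT3]. They found that a three dimensional Reye congruence $X$, which *has* an étale double covering, is derived equivalent to a simply connected Calabi-Yau threefold $Y$, which *is* a branched double covering of a Hessian quintic. Hori's duality of gauge theories [Hor] exchanges the two corresponding $\mathbb Z_2$-symmetries, and Rennemo [Re] has given a categorical form of this duality. Other changes of the fundamental group under derived equivalence appear in [Ba], [Sc]; see also [Ad].

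In this paper we prove that this exchange of coverings is a general law, valid in every dimension, for manifolds which share a Kähler moduli space. Following Bridgeland [Br], we take a component of the space of stability conditions as the meaning of that moduli space. The closest results for arbitrary equivalences are the invariance of the irregularity [PS] and of the hyperkähler property [HN]. Neither controls étale coverings in general.

The results fall short of a statement on all derived equivalences. Main Results 1 and 2 assume that the two large volume limits are connected. This is predicted for the pair of Hosono and Takagi, but we do not prove it. Main Result 3 is unconditional. It shows that the cohomological approach to Kontsevich's conjecture on Hodge numbers cannot go beyond two-forms, but it does not decide that conjecture.

Section 2 contains the definitions and the statements. In Section 3 we follow flat bundles along deformations of stability conditions, and in Section 4 we determine what they become at the second limit. Section 5 treats fundamental groups and holonomy, and Section 6 the Reye congruences. The example for $h^{3,0}$ is in Section 7.

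## 2. Backgrounds and summary of main results

By a *Calabi-Yau manifold* we mean a smooth connected complex projective variety with trivial canonical bundle. By the decomposition theorem [Be1], a finite étale covering of it is a product of an abelian variety and a simply connected manifold. We write $\tilde q(X)$ for the dimension of the abelian factor. This is the largest value of $h^1(\mathcal O)$ on a finite Galois étale covering. Thus $\pi_1(X)$ is finite exactly when $\tilde q(X)=0$, and $X$ is flat exactly when $\tilde q(X)=\dim X$.

### 2.1. Large volume limits

All stability conditions $\sigma=(Z,\mathcal P)$ are numerical, that is, $Z$ factors through the numerical Grothendieck group. We write $\phi^\pm_\sigma(E)$ for the extreme Harder–Narasimhan (HN) phases of $E$. The mass $m_\sigma(E)$ is the sum of $|Z|$ over the HN factors. We set
$$d(\sigma,\tau)=\sup_{E\ne0}\,\max_\pm|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|.$$

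**Definition 2.1.** A *large volume limit* of $X$ is a sequence $\sigma_j$ of stability conditions on $D^b(X)$ such that:

1) for each $j$, the skyscraper sheaves $\mathcal O_x$ are semistable of a common phase;

2) $d(\sigma_j,\sigma_j\otimes H)\to0$ for some ample line bundle $H$.

The second condition says that an integral shift of the $B$-field becomes negligible in comparison with the Kähler class. Control of phases under tensor products is also the mechanism of C. Li's construction of stability conditions on projective manifolds [Li]. No existence theorem is used in our proofs.

**Definition 2.2.** Two stability conditions are *linked* if they are joined by a finite chain in which consecutive members have distance $d<1/10$. An equivalence $\Phi:D^b(X)\to D^b(Y)$ *links $X$ with $Y$* if there are large volume limits $\sigma_j$ of $X$ and $\tau_j$ of $Y$ such that all the $\Phi\sigma_j$ and $\tau_j$ are linked to each other.

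Since $d$ is continuous in Bridgeland's topology, any two points of a connected component of the stability space are linked.

### 2.2. Exchange of coverings

**Main Result 1.** (Theorem 4.5) *Let $X$ and $Y$ be linked Calabi-Yau manifolds, and let $X'\to X$ be a connected Galois étale covering of degree $r$. Then there are a connected Galois étale covering $Y'\to Y$ of degree $m$, and a finite morphism $f:Y\to W$ onto a normal variety, étale over the smooth locus of $W$, such that*
$$r=m\deg f,\qquad f^*:H^*(W,\mathbb Q)\xrightarrow{\ \sim\ }H^*(Y,\mathbb Q),\qquad h^1(\mathcal O_{X'})=h^1(\mathcal O_{Y'}).$$

**Main Result 2.** (Theorems 5.1, 5.2, 5.3) *For linked Calabi-Yau manifolds of dimension $n$ we have $\tilde q(X)=\tilde q(Y)$. For $n\ge3$, if one has restricted holonomy $SU(n)$, so does the other. If $Y$ is simply connected, then $\pi_1(X)$ is finite abelian, and its character group acts faithfully on $Y$ and trivially on $H^*(Y,\mathbb Q)$.*

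For example, Beauville's threefold with quaternionic fundamental group [Be2] is not linked with any simply connected manifold. For a Reye congruence, the theorem forces the double covering and the branch curve of genus 26 found in [HT1] (Proposition 6.1).

### 2.3. The limit of cohomological methods

We use the Todd-corrected Hochschild–Kostant–Rosenberg isomorphisms
$$HH^k(X)=\bigoplus_{p+q=k}H^q(\wedge^pT_X),\qquad HH_a(X)=\bigoplus_{p-q=a}H^{p,q}(X).$$
Under them the product is the wedge product and the module structure is contraction [CRV]. The *Hochschild structure* of $X$ consists of the graded algebra $HH^*(X)$, its graded module $HH_*(X)$, the subspace $H^*(X,\mathbb Q)$ and the Mukai pairing. A derived equivalence induces an isomorphism of Hochschild structures, given by an algebraic correspondence.

Abuaf [Ab] deduced the derived invariance of $h^{2,0}$ from these data, and proposed extending the method to $h^{3,0}$. Konovalov [Ko] has noted that additive invariants alone do not determine Hodge numbers. The next result includes the multiplicative structure and the pairing.

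**Main Result 3.** (Theorem 7.3) *There are Calabi-Yau manifolds $X_+$, $X_-$ of dimension seven whose Hochschild structures are isomorphic through an algebraic correspondence, while $h^{3,0}(X_+)=2$ and $h^{3,0}(X_-)=0$.*

## 3. Flat bundles and deformations of stability conditions

Fix a connected étale covering $\pi:X'\to X$ with Galois group $G$ of order $r$. Let $V_\rho$ be the flat bundle of a representation $\rho$ of $G$. We have $V_\rho\otimes V_{\rho'}=V_{\rho\otimes\rho'}$ and $\operatorname{Hom}(V_\rho,V_{\rho'})=\operatorname{Hom}_G(\rho,\rho')$. The regular representation gives $\pi_*\mathcal O_{X'}$.

Put $R=\pi_*\mathcal O_{X'}\otimes-$. This functor is its own left and right adjoint, and
$$R^2\cong R^{\oplus r},\qquad \operatorname{ch}(RE)=r\operatorname{ch}(E).\tag{3.1}$$
We say that $R$ *preserves* $\sigma$ if $R\mathcal P(\phi)\subset\mathcal P(\phi)$ for all $\phi$.

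The next lemma is a quantitative variant of known results on invariant stability conditions [De], [DHL]; compare also [Po].

**Lemma 3.1.** *Suppose that $\delta<1/4$ and $R\mathcal P(\phi)\subset\mathcal P[\phi-\delta,\phi+\delta]$ for all $\phi$. Then $R$ preserves $\sigma$.*

*Proof.* Let $0\neq E\in\mathcal P(\phi)$. Consider the triangle $A\to RE\to B$, where $A$ is the HN factor of largest phase $\psi$. Both $RA$ and $RB$ lie in $\mathcal P[\phi-2\delta,\phi+2\delta]$. Hence $RA$ is a subobject of $R^2E=(RE)^{\oplus r}$ in the heart $\mathcal P(\phi-\frac12,\phi+\frac12]$, and so $\phi^+(RA)\le\psi$.

The number $Z(RA)=rZ(A)$ has phase $\psi$. Therefore $RA$ is semistable of phase $\psi$. From $\operatorname{Hom}(RA,E)=\operatorname{Hom}(A,RE)\ne0$ we obtain $\psi\le\phi$. Since $Z(RE)$ has phase $\phi$, the object $RE$ is semistable of phase $\phi$. ∎

**Proposition 3.2.** *Let $\sigma_j$ be a large volume limit of $X$. For $j\gg0$, the functor $R$ preserves every stability condition linked to $\sigma_j$.*

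*Proof.* Put $V=\pi_*\mathcal O_{X'}$, $n=\dim X$ and $\epsilon_j=d(\sigma_j,\sigma_j\otimes H)$. Choose an exact sequence
$$0\to K\to P_n\to\cdots\to P_0\to V\to0,$$
in which each $P_i$ is a sum of line bundles $H^{k}$ with $|k|\le c$ for a constant $c$. Since $\operatorname{Ext}^{n+1}(V,K)=0$, the bundle $V$ is a direct summand of the complex $P_\bullet$.

Let $E$ be $\sigma_j$-semistable of phase $\phi$. The object $E\otimes P_\bullet$ is an iterated extension of the $E\otimes P_i[i]$, so $\phi^-(RE)\ge\phi-c\epsilon_j$. The dual complex contains $V^\vee\cong V$ as a summand and gives $\phi^+(RE)\le\phi+c\epsilon_j$. By Lemma 3.1, $R$ preserves $\sigma_j$ for large $j$.

If $R$ preserves $\tau$ and $d(\sigma,\tau)<1/10$, then $\sigma$ satisfies the assumption of Lemma 3.1 with $\delta=1/5$. The claim follows by induction along a chain. ∎

## 4. The kernel at the second large volume limit

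Assume now that $\Phi$ links the Calabi-Yau $n$-folds $X$ and $Y$. Conjugation by $\Phi$ gives an equivalence $D^b(X\times X)\to D^b(Y\times Y)$ which respects convolution and sends $\mathcal O_\Delta$ to $\mathcal O_\Delta$ [Huy].

Let $\mathcal K_\rho$ be the image of $\Delta_*V_\rho$. For irreducible $\rho$ these kernels are simple and pairwise non-isomorphic. We keep the letter $R$ for $\Phi R\Phi^{-1}$, whose kernel is
$$\mathcal R=\bigoplus_{\rho\ \text{irreducible}}\mathcal K_\rho^{\oplus\dim\rho}.$$
By Proposition 3.2, $R$ preserves every member $\tau_j$ of the large volume limit of $Y$. The kernel $\mathcal K_\rho$ acts on $H^*(Y,\mathbb Q)$ as multiplication by $\dim\rho$, and $\mathcal R$ acts as multiplication by $r$.

### 4.1. Images of points

We use the triangle inequality for masses [Ik, Proposition 3.3]: for an exact triangle $A\to B\to C$ we have $m(B)\le m(A)+m(C)$.

**Proposition 4.1.** *For every $y\in Y$, the object $F=R\mathcal O_y$ is a sheaf of length $r$.*

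*Proof.* The object $F$ has numerical class $r[\mathcal O_y]$. For every $j$ it is $\tau_j$-semistable, of the phase of the points. Put $z_j=|Z_j(\mathcal O_y)|$ and $\epsilon_j=d(\tau_j,\tau_j\otimes H)$, where $H$ now denotes the ample bundle on $Y$.

Sheaves of finite length are semistable of the phase of the points. So the HN filtration of a complex with finite support is its filtration by cohomology sheaves. In particular its mass is at least $z_j$ times the number of points in its support.

Suppose that $e=\dim\operatorname{Supp}F\ge1$. Fix $k>4r$ with $H^k$ very ample. Let $F'$ be the tensor product of $F$ with the Koszul complex of $e$ general sections of $H^k$. By Bertini's theorem its support is finite and has at least $k^e$ points. Thus
$$m_{\tau_j}(F')\ge k^ez_j.$$

On the other hand, $F'$ is an iterated extension of $2^e$ shifts of objects $F\otimes H^{-ik}$ with $0\le i\le e$. Each of these has numerical class $r[\mathcal O_y]$, and its phases lie within $ek\epsilon_j$ of that of $F$. For large $j$ its mass is therefore at most
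$$\frac{rz_j}{\cos(\pi ek\epsilon_j)}\le2rz_j .$$
This gives $k^e\le2^{e+1}r$, contrary to the choice of $k$.

Hence $F$ has finite support. Being semistable of the phase of the points, it is a sheaf. Its numerical class gives the length. ∎

By [Huy, Lemma 3.31], $\mathcal R$ is a sheaf flat over the first factor. Its support $\Gamma$ is finite over $Y$. Thus $\mathcal R$ is Cohen–Macaulay of dimension $n$, and every component of $\Gamma$ dominates $Y$.

### 4.2. The quotient $W$

**Proposition 4.2.** *Let $m$ be the generic length of $\mathcal R$ along the diagonal. There is a finite morphism $f:Y\to W$ of degree $r/m$ onto a normal variety such that $\Gamma$ is the closure of the generic part of $Y\times_WY$. It induces an isomorphism on rational cohomology, and it is étale over the smooth locus of $W$.*

*Proof.* Let $M(y,y')$ be the length of $R\mathcal O_y$ at $y'$. The relation $M(y,y')>0$ is reflexive, because the identity is a summand of $R$. It is symmetric, because $R$ is self-adjoint. By Proposition 4.1, $R$ is exact on sheaves of finite length. So (3.1) gives $M^2=rM$, and the relation is transitive.

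On each equivalence class, $M/r$ is an idempotent stochastic matrix with positive entries. By the Perron–Frobenius theorem all its rows coincide. Consequently the equivalence classes are exactly the fibers of the morphism $Y\to\operatorname{Sym}^rY$ which sends $y$ to the cycle of $R\mathcal O_y$. Let $W$ be the normalization of the image.

On a general class we have $M(y,y')=M(y',y')=m$. Thus $\deg f=r/m$, and the cycle of $\mathcal R$ is $m[\Gamma]$.

This cycle is the lowest term of the Mukai vector of $\mathcal R$. It therefore gives the degree-preserving part of the action of $\mathcal R$ on cohomology. We obtain $m\,f^*f_*=r$, where $f_*$ is the transfer. Together with $f_*f^*=\deg f$, this shows that $f^*$ is bijective.

Apply the same identity to a nowhere vanishing $n$-form $\Omega$. It gives $\Omega=f^*\eta$, where $\eta=\operatorname{Tr}_f(\Omega)/\deg f$ is holomorphic on the smooth locus of $W$. Hence the Jacobian of $f$ does not vanish over that locus. ∎

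### 4.3. The diagonal part

Two distinct components of $\Gamma$ can meet only over $\operatorname{Sing}W$, hence in dimension at most $n-2$. The sheaf $\mathcal R$ has depth at least two along such a set, so it is the direct image of its restriction to the complement. It therefore splits as a direct sum indexed by the components of $\Gamma$. Write
$$\mathcal R=\mathcal R_1\oplus\mathcal R',$$
where $\mathcal R_1$ is the summand on the diagonal. Each irreducible $\rho$ gives an indecomposable $\mathcal K_\rho$, which is thus supported on a single component.

**Proposition 4.3.** *We have $\mathcal R_1\cong\Delta_*\pi'_*\mathcal O_{Y'}$ for a connected Galois étale covering $\pi':Y'\to Y$ of degree $m$.*

*Proof.* The irreducible $\rho$ for which $\mathcal K_\rho$ is supported on $\Delta$ are closed under taking constituents of tensor products. So they are the irreducible representations of a quotient $Q$ of $G$, and
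$$\mathcal R_1\circ\mathcal R_1\cong\mathcal R_1^{\oplus|Q|}.\tag{4.1}$$

Let $N$ be the generic stalk of $\mathcal R_1$, a bimodule over $\mathbb C(Y)$. For $u\in\mathbb C(Y)$, the difference $D$ of left and right multiplication by $u$ is nilpotent. Let $a\ge0$ be maximal with $D^a\ne0$. On $N\otimes_{\mathbb C(Y)}N$ the corresponding operator is $D\otimes1+1\otimes D$. Its $2a$-th power is
$$\binom{2a}{a}D^a\otimes D^a\ne0 .$$
By (4.1) we get $2a\le a$, so $D=0$. Since $\mathcal R_1$ is flat over $Y$, it follows that $\mathcal R_1=\Delta_*\mathcal V$ for a vector bundle $\mathcal V$ of rank $m$.

Now $\mathcal V\otimes\mathcal V\cong\mathcal V^{\oplus|Q|}$, so $\mathcal V$ is finite in Nori's sense. By [No], finite bundles on a complex projective manifold come from representations of finite quotients of $\pi_1(Y)$.

Write $\mathcal K_\rho=\Delta_*\mathcal V_\rho$ for the irreducible representations of $Q$. The bundles $\mathcal V_\rho$ are simple, pairwise non-isomorphic, of rank $\dim\rho$, and closed under taking constituents of tensor products. They are therefore all the irreducible representations of a finite quotient of $\pi_1(Y)$. The sum $\mathcal V=\bigoplus\mathcal V_\rho^{\oplus\dim\rho}$ is its regular representation. ∎

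**Proposition 4.4.** $h^1(\mathcal O_{X'})=h^1(\mathcal O_{Y'})$.

*Proof.* We have
$$\operatorname{Ext}^1_{X\times X}(\mathcal O_\Delta,\Delta_*\pi_*\mathcal O_{X'})=H^1(\mathcal O_{X'})\oplus H^0(T_{X'}).$$
Since $T_{X'}\cong\Omega^{n-1}_{X'}$, Hodge symmetry and Serre duality show that this has dimension $2h^1(\mathcal O_{X'})$.

The same group equals $\operatorname{Ext}^1_{Y\times Y}(\mathcal O_\Delta,\mathcal R)$. The Cohen–Macaulay sheaf $\mathcal R'$ meets $\Delta$ in codimension at least two in its support. Hence $\mathcal Ext^i(\mathcal O_\Delta,\mathcal R')=0$ for $i\le1$. Only $\mathcal R_1$ contributes, and by Proposition 4.3 its contribution has dimension $2h^1(\mathcal O_{Y'})$. ∎

Propositions 4.2, 4.3 and 4.4 together give:

**Theorem 4.5.** *The coverings $Y'\to Y$ and $f:Y\to W$ have all the properties stated in Main Result 1.*

## 5. Fundamental groups and holonomy

Throughout this section $\Phi$ links the Calabi-Yau $n$-folds $X$ and $Y$.

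**Theorem 5.1.** *We have $\tilde q(X)=\tilde q(Y)$. In particular, if one of the two manifolds is flat, or has finite fundamental group, then so does the other.*

*Proof.* Proposition 4.4 gives $\tilde q(X)\le\tilde q(Y)$, and the assumption is symmetric in $X$ and $Y$. ∎

**Theorem 5.2.** *Suppose that $Y$ is simply connected. Then $G=\pi_1(X)$ is finite abelian. There is an injective homomorphism $\chi\mapsto g_\chi$ from $\operatorname{Hom}(G,\mathbb C^*)$ to $\operatorname{Aut}(Y)$ such that*
$$\Phi\circ(V_\chi\otimes-)\cong g_{\chi*}\circ\Phi .\tag{5.1}$$
*Each $g_\chi$ acts trivially on $H^*(Y,\mathbb Q)$.*

*Proof.* By Theorem 5.1 we may take the universal covering for $X'$. Since $Y'=Y$, we have $m=1$. So $\mathcal R$ has generic length one along each component of $\Gamma$. An irreducible $\rho$ contributes $\dim\rho$ copies of $\mathcal K_\rho$ to $\mathcal R$. Therefore $\dim\rho=1$, and $G$ is abelian. For the same reason, different characters give different components.

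The normalization of a component of $\Gamma$ is finite, and étale in codimension one, over each factor. By purity of the branch locus it is étale, hence isomorphic to $Y$. So each component is the graph of an automorphism.

The sheaf $\mathcal K_\chi$ is flat over $Y$ of rank one, so it is a line bundle on the graph of some $g_\chi$. It acts trivially on cohomology. Hence the line bundle has zero rational first Chern class, and is trivial because $Y$ is simply connected. This proves (5.1), and the remaining assertions follow. ∎

**Theorem 5.3.** *Let $n\geq 3$. If $Y$ has restricted holonomy $SU(n)$, then so does $X$.*

*Proof.* Again take the universal covering for $X'$; it is compact by Theorem 5.1. For general $y\in Y$ put $P=\pi^*\Phi^{-1}(\mathcal O_y)$. Its Mukai vector $v\in HH_0(X')$ is real and non-zero.

Let $0<k<n$ and $\xi\in HH^k(X')=\operatorname{Ext}^k(\mathcal O_\Delta,\mathcal R)$. By adjunction, the value of $\xi$ on $P$ is identified with the induced map $\mathcal O_y\to R\mathcal O_y[k]$. The component coming from $\mathcal R'$ vanishes, because its target is supported away from $y$. The component coming from $\mathcal R_1$ depends only on the image of $\xi$ in $H^0(Y',\wedge^kT_{Y'})$. This group is zero by the holonomy assumption.

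So $\xi$ vanishes on $P$. The Hochschild action is compatible with Mukai vectors ([Ca]; see also [Ab, §1]), and we conclude that
$$HH^k(X')\cdot v=0\qquad(0<k<n).\tag{5.2}$$

Suppose that $X'=Z_1\times Z_2$ with $0<b=\dim Z_2<n$. Write $v=\sum v_c$ with $v_c\in HH_{-c}(Z_1)\otimes HH_c(Z_2)$. Since $\bar v_c=v_{-c}$, some $v_c$ with $-b<c\le0$ or $c=b$ is non-zero. There are two cases.

- If $-b<c\le0$, the pairing $HH^{b+c}(Z_2)\times HH_c(Z_2)\to HH_{-b}(Z_2)$ is perfect by Serre duality. So $HH^{b+c}(Z_2)$ does not annihilate $v_c$.
- If $c=b$, contraction with $H^0(\wedge^bT_{Z_2})$ does not annihilate $v_c$.

Both contradict (5.2). Thus $X'$ is irreducible.

It remains to exclude that $X'$ is hyperkähler, of dimension $n=2l$. In that case $|G|$ divides $\chi(\mathcal O_{X'})=l+1$. By the holomorphic Lefschetz formula, $G$ acts faithfully on the line spanned by the symplectic form. It fixes the $l$-th power of that form, so $|G|$ also divides $l$. Hence $X=X'$. Then $Y$ would be hyperkähler, since Fourier–Mukai partners of hyperkähler manifolds are hyperkähler [HN]. This is a contradiction. ∎

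## 6. Reye congruences

Let $X=\tilde X/\mathbb Z_2$ be a three dimensional Reye congruence, and let $L$ be its line bundle of order two. We recall from [HT2] that $(h^{1,1},h^{2,1})$ equals $(1,26)$ for $X$ and $(2,52)$ for $\tilde X$.

**Proposition 6.1.** *Any simply connected Calabi-Yau threefold linked with $X$ has an involution which acts trivially on rational cohomology and whose fixed locus is a smooth connected curve of genus 26.*

*Proof.* Theorem 5.2 gives the involution $g$. It preserves the holomorphic three-form, so its fixed locus $C$ is a disjoint union of smooth curves.

The sheaves $\mathcal Ext^k(\mathcal O_\Delta,\mathcal O_{\Gamma_g})$ are $\omega_C$ for $k=2$ and $\mathcal O_C$ for $k=3$, and they vanish otherwise. Hence the dimension of $\operatorname{Ext}^2$ is the sum of the genera of the components of $C$, and that of $\operatorname{Ext}^3$ is twice their number.

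By (5.1), these groups are the anti-invariant parts of $HH^2(\tilde X)$ and $HH^3(\tilde X)$. Their dimensions are $52-26=26$ and $6-4=2$. ∎

*Remark 6.2.* Linking is a genuine condition on the equivalence. If $\Phi$ links $X$ with a simply connected $Y$, then $E_y=\Phi^{-1}(\mathcal O_y)$ satisfies $E_y\otimes L\cong E_{g(y)}$. The determinant of $E_y$ does not depend on $y$, so the rank of $E_y$ is even. The equivalence of [HT3] is given by ideal sheaves of curves, and therefore does not link $X$ with the double quintic symmetroid. An equivalence obtained by transport along the Kähler moduli space must differ from it by a non-standard autoequivalence.

## 7. Hochschild structures and $h^{3,0}$

### 7.1. A symmetry in dimension three

**Lemma 7.1.** *Let $Z$ be a Calabi-Yau threefold with $h^1(\mathcal O_Z)=0$ and three-form $\Omega$. Let $u$ be an isometry of $H^{\rm ev}(Z,\mathbb Q)$ for the Mukai pairing, and put $F=u\oplus\mathrm{id}_{H^3}$. Define $\alpha$ by $\alpha(\xi)\cdot\Omega=F(\xi\cdot\Omega)$. Then $(\alpha,F)$ is an automorphism of the Hochschild structure of $Z$, and $F$ is algebraic.*

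*Proof.* The module $HH_*(Z)$ is free with generator $\Omega$. The space $HH^3$ corresponds to $H^{\rm ev}$, the even Hochschild cohomology corresponds to $H^3$, and $HH^1=HH^5=0$. So it suffices to show that $\alpha$ preserves the product $HH^3\times HH^3\to HH^6$.

On $H^{p,p}\times H^{3-p,3-p}$ this product is a constant $c_p$ times the Poincaré pairing. It is invariant under the autoequivalence given by an ample line bundle, which acts trivially on $H^3$. This invariance forces $c_{p+1}=-c_p$. So the product is a multiple of the Mukai pairing, and $\alpha$ preserves it.

Finally, $H^{\rm ev}(Z,\mathbb Q)$ is spanned by algebraic classes, so $F-\mathrm{id}$ is algebraic. ∎

### 7.2. Two involutions

Choose distinct numbers $a_1,\dots,a_6$, and let $S\subset\mathbb P^5$ be the K3 surface
$$\sum x_i^2=\sum a_ix_i^2=\sum a_i^2x_i^2=0 .$$
Let $\varepsilon$ change the signs of $x_4,x_5,x_6$, and let $s$ change the sign of $x_1$. Both negate the two-form, and $\varepsilon$ has no fixed point.

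For an elliptic curve $E$, put
$$Z=(E\times S)/\langle(-1,\varepsilon)\rangle .$$
This is a Calabi-Yau threefold with $h^1(\mathcal O_Z)=0$, and
$$H^{\rm ev}(Z)=H^{\rm ev}(E)\otimes H^*(S)^{\varepsilon=1},\qquad H^3(Z)=H^1(E)\otimes H^2(S)^{\varepsilon=-1}.$$
Let $g_+$ and $g_-$ be the involutions of $Z$ induced by $(1,s\varepsilon)$ and $(1,s)$. Then $g_\pm\Omega=\pm\Omega$.

**Lemma 7.2.** *There is an automorphism $(\alpha,F)$ as in Lemma 7.1 such that $Fg_+=-g_-F$ and $\alpha g_+=g_-\alpha$.*

*Proof.* We have $g_-=g_+$ on $H^{\rm ev}(Z)$, and $g_-=-g_+$ on $H^3(Z)$.

The involution $s$ fixes a curve of genus five, while $s\varepsilon$ fixes eight points. Their traces on $H^*(S)$ are therefore $-8$ and $8$. So $s$ has trace zero on $H^*(S)^{\varepsilon=1}$, and $g_+$ has trace zero on $H^{\rm ev}(Z,\mathbb Q)$.

The two eigenspaces of $g_+$ on $H^{\rm ev}(Z,\mathbb Q)$ are thus mutually orthogonal symplectic spaces of the same dimension. Choose an isometry $u$ which exchanges them. Then $Fg_+=-g_-F$ on all of $H^*(Z)$. Moreover
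$$\alpha(g_+\xi)\cdot\Omega=Fg_+(\xi\cdot\Omega)=-g_-(\alpha(\xi)\cdot\Omega)=(g_-\alpha(\xi))\cdot\Omega ,$$
which is the second relation. ∎

Let $t$ be a translation of order two on $E$, and define
$$X_\pm=(Z\times Z\times E)/\langle(g_\pm,g_\pm,t)\rangle .$$
Both involutions are free and preserve the volume form. So $X_\pm$ are Calabi-Yau manifolds of dimension seven.

**Theorem 7.3.** *The Hochschild structures of $X_+$ and $X_-$ are isomorphic through an algebraic correspondence. We have $h^{3,0}(X_+)=2$ and $h^{3,0}(X_-)=0$.*

*Proof.* By the Künneth formula, $(\alpha\otimes\alpha\otimes1,\ F\otimes F\otimes1)$ is an algebraic automorphism of the Hochschild structure of $Z\times Z\times E$. The two signs from Lemma 7.2 cancel, so it intertwines the two involutions. The Hochschild structure of each quotient is the invariant part, with the pairing divided by two. This gives the isomorphism.

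The holomorphic three-forms on $Z\times Z\times E$ are spanned by the two pull-backs of $\Omega$. They are invariant under the first involution and anti-invariant under the second. ∎

*Remark 7.4.* One may replace $(E,t)$ by the covering threefold $\tilde X$ of a Reye congruence with its free involution. This gives ninefolds without holomorphic one- or two-forms, with $h^{3,0}=3$ and $1$ respectively. We do not claim that $X_+$ and $X_-$ are derived equivalent. Kontsevich's conjecture predicts that they are not, and any proof of this must use more than their Hochschild structures.
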